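\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bd}{{\rm b}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Levi flat graphs by the maximum principle]
{Levi flat graphs with prescribed boundary, by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DTZ11} Dolbeault, Tomassini and Zaitsev showed that, under natural
conditions, a graph $S\subset\C^n$, $n\ge3$, over the boundary of a strongly
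convex domain $\Omega\subset\C^{n-1}\times\R$ bounds a Levi flat graph over
$\Omega$, which is Lipschitz and is smooth away from two boundary points.

We give a short proof of this theorem. Starting from the same description of
the CR orbits of $S$, it uses only Bochner's extension theorem, Stokes'
formula and the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Levi flat fillings of real surfaces in $\C^2$ have a long history (cf.\
\cite{Bi,BG,BK,Sh}). For $n\ge3$, a real submanifold $S\subset\C^n$ of
codimension $2$ can bound a Levi flat hypersurface only if it meets certain
local conditions. Dolbeault, Tomassini and Zaitsev \cite{DTZ10} found
hypotheses under which $S$ is a sphere with two complex points, foliated
elsewhere by compact CR orbits, and they filled these orbits by possibly
singular complex hypersurfaces.

In \cite{DTZ11} they treated the case where $S$ is the graph of a smooth
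function $g$ on the boundary of a strongly convex domain
$\Omega\subset\C^{n-1}_z\times\R_u$. With $q_1,q_2\in\bd\Omega$ the points
lying under the complex points, their result (Theorem~\ref{main} below) says
that
\begin{itemize}
\item[i)] $g$ has a Lipschitz extension $f$ to $\ov\Omega$, smooth except
possibly at $q_1,q_2$;
\item[ii)] the graph of $f$ over $\Omega$ is Levi flat, and its leaves are
graphs of holomorphic functions over smoothly bounded domains of $\C^{n-1}$.
\end{itemize}
Their proof begins with the singular filling, which comes from a version with
parameters of the Harvey--Lawson theorem \cite{HL}. It then uses Shcherbina's
theorem on polynomial hulls \cite{Sh} to see that the filling is a graph, a
monodromy argument to remove the singularities, and the theory of the Levi
equation \cite{ST} for the Lipschitz bound. Later, Fang, Huang, Yin and Zhou
\cite{FHYZ} obtained smooth fillings in a much more general setting, including
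smoothness at the complex points. Their argument relies on formal flattening
and on symplectic topology.

The aim of this note is to prove the theorem of \cite{DTZ11} without any of
these tools. We work on $S$ for as long as possible. Let $\nu$ be a function
on $S$ whose level sets are the orbits, and let $w=u+iv$ be the last
coordinate. Differentiating a single identity shows that, at the CR points,
$$
dw=c\,d\nu+\sum\gamma_j\,dz_j
$$
with bounded $\gamma_j$ and with $c$ confined to a sector of the right
half-plane (Lemma~\ref{slope}). The sign of $\re c$ forces $\nu$ to be smaller
at the bottom than at the top of each vertical chord of $\Omega$, by the second
derivative test (Proposition~\ref{order}). This is the key step: it shows that
every orbit is a graph over a closed hypersurface of $\C^{n-1}$, so that
Bochner's theorem fills it. The bounds on $c$ and $\gamma_j$ then pass to the
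interior and give both the smoothness and the Lipschitz estimate.

Several ingredients are borrowed. The use of $\nu$ as an additional coordinate,
and the filling of small orbits by holomorphic extension, appear in
\cite{DTZ10}. The maximum principle is applied to the derivative of the leaves
with respect to their parameter in the last step of \cite{DTZ11}. The scheme of
estimating the slope on the boundary and then along the leaves goes back to
Bedford and Gaveau \cite{BG}. Finally, the smoothness assertion of
Lemma~\ref{ext} is known from the work of Lebl, Noell and Ravisankar
\cite[Section~4]{LNR}, who also argue by iterating on the derivatives; we
include a short proof.

\section{Preliminaries}

Throughout, $m=n-1\ge2$, and smooth means $C^\infty$. For a real or complex
function $\psi$ of complex variables $\zeta_j$ we write
$L\psi(X)=\sum\psi_{\zeta_j\bar\zeta_k}X_j\ov X_k$. If $\psi$ is real, then
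$4L\psi(X)$ is the sum of the values of its real Hessian at $X$ and at $iX$.
The proof rests on the two results recalled in this section.

\subsection{Bochner's theorem}
Let $B_z$ be the Bochner--Martinelli form with pole $z\in\C^m$. It is a closed
form of bidegree $(m,m-1)$ on $\C^m\setminus\{z\}$, depending smoothly on $z$.
For the following see \cite[Chapter~IV]{Ra} or \cite[Theorem~7.1]{Ky}.

\begin{theorem}\label{bochner}
Let $U\subset\C^m$, $m\ge2$, be a bounded domain with connected smooth
boundary. Let $h$ be a smooth CR function on $\bd U$, that is, $dh$ is at each
point a linear combination of $dz_1,\dots,dz_m$. Then $h$ has a unique
extension $\phi\in C^1(\ov U)$ holomorphic in $U$, and
$\phi(z)=\int_{\bd U}hB_z$ for $z\in U$.
\end{theorem}

\subsection{Known results on the orbits}
Let $S\subset\C^n$ be a compact connected smooth submanifold of real
codimension $2$, and put $H_pS=T_pS\cap iT_pS$. A point $p$ is \emph{complex}
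if $H_pS=T_pS$. Otherwise it is a \emph{CR point}, and $H_pS$ has real
dimension $2n-4>0$. A complex point is \emph{flat and elliptic} if, in some
holomorphic coordinates centred there, $S$ has an equation $w=Q(z)+O(|z|^3)$
with $Q$ a positive definite real quadratic form. The hypotheses of
\cite{DTZ10,DTZ11} are:
\begin{enumerate}
\item[(H1)] no CR point of $S$ is minimal, i.e.\ no local CR orbit is open
in $S$;
\item[(H2)] complex points exist, and all of them are flat and elliptic;
\item[(H3)] no complex manifold of dimension $n-2$ lies in $S$.
\end{enumerate}
The next statement is \cite[Proposition~3.1]{DTZ10}, together with the
construction of $\nu$ in Section~2 of that paper. It concerns $S$ alone, and it
is also the starting point of \cite{DTZ11}.

\begin{proposition}\label{orbits}
Under {\rm(H1)--(H3)}, $S$ has exactly two complex points $p_1,p_2$. There is a
smooth function $\nu\colon S\to[0,1]$ with $\nu^{-1}(0)=\{p_1\}$ and
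$\nu^{-1}(1)=\{p_2\}$, whose other level sets $\Sigma_t=\nu^{-1}(t)$ are the CR
orbits. The set $S_0=S\setminus\{p_1,p_2\}$ is diffeomorphic to
$(0,1)\times\mathbb S^{2n-3}$, with $\nu$ as the first coordinate.
\end{proposition}

In particular the critical points of $\nu$ are precisely $p_1$ and $p_2$, and
$d\nu$ vanishes on $H_pS$ for $p\in S_0$.

\section{Filling a graph}

Write the points of $\C^n=\C^m\times\C$ as $(z,w)$, $w=u+iv$, and let
$\pi(z,w)=z$. Let $\Omega\subset\C^m_z\times\R_u$ be a bounded domain with
smooth boundary which is strongly convex, i.e.\ $\bd\Omega$ has positive
definite second fundamental form. Given a smooth function
$g\colon\bd\Omega\to\R$, set
$$
S=\{(z,u+ig(z,u)):(z,u)\in\bd\Omega\}.
$$

\begin{theorem}[{\cite[Theorem~3.1]{DTZ11}}]\label{main}
Suppose that $n\ge3$ and that $S$ satisfies {\rm(H1)--(H3)}. Let
$q_1,q_2\in\bd\Omega$ be the points under $p_1,p_2$. Then $g$ extends to a
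Lipschitz function $f\colon\ov\Omega\to\R$, smooth on
$\ov\Omega\setminus\{q_1,q_2\}$, for which $M_0={\rm graph}(f)\setminus S$ is a
Levi flat hypersurface. Every complex leaf of $M_0$ is the graph of a function
which is holomorphic in a smoothly bounded domain of $\C^{n-1}$ and smooth on
its closure.
\end{theorem}

We first study the differential of $w$ on $S$, then the projections of the
orbits, and finally their fillings.

\subsection{Behaviour along $S$}

\begin{lemma}\label{slope}
The forms $d\nu,dz_1,\dots,dz_m$ are linearly independent over $\C$ at every
point of $S_0$. After replacing $\nu$ by $1-\nu$ and exchanging $p_1,p_2$ if
necessary, we have on $S_0$
\begin{equation}\label{dw}
dw=c\,d\nu+\sum_{j=1}^m\gamma_j\,dz_j,\qquad
0<|c|\le K\re c,\qquad|\gamma_j|\le K,
\end{equation}
with smooth functions $c,\gamma_j$ and a constant $K>0$.
\end{lemma}

\begin{proof}
Take a defining function $\rho(z,u)$ of $\Omega$ with positive definite Hessian
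along $\bd\Omega$, extend $g$ smoothly, and put $r=v-g(z,u)$. Then
$S=\{r=\rho=0\}$. As a function on $\C^n$, $\rho$ satisfies $L\rho(X)>0$ at the
points of $S$ for all $X\ne0$, because $X$ and $iX$ cannot both point along the
$v$-axis. By compactness, $|Lr|\le C\,L\rho$ on $S$ for some constant $C$.

The forms $2i\p r$ and $2i\p\rho$ have imaginary parts $dr$ and $d\rho$, so
they restrict to real forms on $S$. Their common kernel in $T_pS$ is $H_pS$,
which has codimension $2$ for $p\in S_0$. Hence
\begin{equation}\label{dnu}
d\nu=2i(a\,\p r+b\,\p\rho)\quad\text{on }S_0,
\end{equation}
where $a,b$ are smooth real functions without common zeros. Apply $d$ to
\eqref{dnu} and evaluate on $(X,iX)$ with $0\ne X\in H_pS$. The terms
containing $da$ and $db$ drop out, leaving
$$
a\,Lr(X)+b\,L\rho(X)=0.
$$
Therefore $|b|\le C|a|$, and $a$ has no zeros. Since $S_0$ is connected, we may
assume $a>0$.

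Now \eqref{dnu} reads $d\nu=a(\alpha\,dw+\sum\beta_j\,dz_j)$, where
$$
\alpha=2i\Big(r_w+\frac ba\,\rho_w\Big),\qquad
\beta_j=2i\Big(r_{z_j}+\frac ba\,\rho_{z_j}\Big).
$$
These functions are bounded in modulus by a constant $K$, and
$\re\alpha=r_v+(b/a)\rho_v=1$. So \eqref{dw} holds with $c=1/(a\alpha)$ and
$\gamma_j=-\beta_j/\alpha$; note that $|c|=|\alpha|\re c$ and $|\alpha|\ge1$.

Finally, $dw,dz_1,\dots,dz_m$ are independent on $T_pS$ for $p\in S_0$, because
$T_pS$ is not a complex hyperplane. By \eqref{dw}, so are
$d\nu,dz_1,\dots,dz_m$.
\end{proof}

\subsection{Every orbit is a graph}
Let $G\subset\C^m$ be the projection of $\Omega$. By strong convexity,
$$
\ov\Omega=\{(z,u):z\in\ov G,\ u^-(z)\le u\le u^+(z)\},
$$
where $u^\pm$ are continuous on $\ov G$ and agree on $\bd G$. On $G$ they are
smooth, $u^-<u^+$, and $u^-$ and $-u^+$ have positive definite Hessians. Put
$$
w^\pm(z)=u^\pm(z)+ig(z,u^\pm(z)),\qquad \nu^\pm(z)=\nu(z,w^\pm(z)).
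$$
Thus $S$ is the union of the graphs of $w^-$ and $w^+$ over $\ov G$, and
$\nu^-=\nu^+$ on $\bd G$.

\begin{proposition}\label{order}
We have $\nu^-<\nu^+$ in $G$.
\end{proposition}

\begin{proof}
On the open subset of $G$ where $d\nu^\pm\ne0$, the point $(z,w^\pm(z))$ lies
in $S_0$, and the $(0,1)$-part of \eqref{dw} is
$\bar\p w^\pm=c\,\bar\p\nu^\pm$. Applying $\p$ gives
$$
\p\bar\p w^\pm=\p c\wedge\bar\p\nu^\pm+c\,\p\bar\p\nu^\pm .
$$
So $Lw^\pm(X)=c\,L\nu^\pm(X)$ whenever $\p\nu^\pm(X)=0$. The real part of this
equation is $Lu^\pm(X)=(\re c)\,L\nu^\pm(X)$. Consequently
\begin{equation}\label{sign}
\mp L\nu^\pm(X)>0\quad\text{if}\quad
d\nu^\pm\ne0,\quad\p\nu^\pm(X)=0,\quad X\ne0 .
\end{equation}
Such vectors $X$ exist because $m\ge2$.

If the proposition fails, $\nu^--\nu^+$ attains a nonnegative maximum at some
$z^0\in G$, and there $d\nu^-=d\nu^+$. If this common differential is nonzero,
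the same $X$ can be used for both signs in \eqref{sign}. Then
$L(\nu^--\nu^+)(X)>0$, which cannot happen at a maximum.

If it is zero, the two points of $S$ over $z^0$ are $p_1$ and $p_2$. As
$\nu^-(z^0)\ge\nu^+(z^0)$, we get $\nu^-(z^0)=1$, a strict maximum of $\nu^-$.
For small $\varepsilon>0$, the function $\nu^-+\varepsilon\re z_1$ then has a
local maximum in $G$. At that point $d\nu^-\ne0$ and $L\nu^-\le0$, again
contradicting \eqref{sign}.
\end{proof}

Consider the compact set
$$
\Lambda=\{(z,t):z\in\ov G,\ \nu^-(z)\le t\le\nu^+(z)\}
$$
and the open set $W\subset\Lambda$ defined by the strict inequalities. By
Proposition~\ref{order}, $\Psi=(\pi,\nu)$ maps $S$ bijectively onto
$\Lambda\setminus W$. Put
$$
\Lambda_0=\Lambda\cap\{0<t<1\}=\Lambda\setminus\{\Psi(p_1),\Psi(p_2)\},\qquad
\Omega_t=\{z:(z,t)\in W\}.
$$

\begin{corollary}\label{domains}
For $0<t<1$, the set $\Omega_t$ is a bounded domain with smooth boundary, and
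$\pi\colon\Sigma_t\to\bd\Omega_t$ is a diffeomorphism. Moreover, $\Lambda_0$ is
a smooth manifold with interior $W$ and boundary $\Psi(S_0)$.
\end{corollary}

\begin{proof}
By \eqref{dw}, a tangent vector to $S_0$ annihilated by $d\nu$ and by all
$dz_j$ is zero. So $\Psi\colon S_0\to\C^m\times(0,1)$ is a proper injective
immersion. Its image is a closed hypersurface transversal to the hyperplanes
$t={\rm const}$, and $\pi$ embeds $\Sigma_t$ as a compact connected
hypersurface $\Gamma_t\subset\C^m$.

The open sets $\{\nu^-<t\}$ and $\{\nu^+>t\}$ cover the connected set $G$. They
are nonempty, since $\inf_G\nu^-=0$ and $\sup_G\nu^+=1$. Hence their
intersection $\Omega_t$ is nonempty. Also, $\Omega_t$ is open and disjoint from
$\Gamma_t$, while $\Omega_t\cup\Gamma_t$ is compact, being a slice of
$\Lambda$. By the Jordan--Brouwer theorem, $\Omega_t$ is the bounded component
of $\C^m\setminus\Gamma_t$.

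Similarly, $W$ is open and closed in the complement of $\Psi(S_0)$ in
$\C^m\times(0,1)$. Locally it occupies exactly one side of $\Psi(S_0)$, because
each $\Omega_t$ occupies exactly one side of $\Gamma_t$.
\end{proof}

\subsection{Regularity}
A smooth function $h$ on $S_0$ is CR if
\begin{equation}\label{dh}
dh=h_0\,d\nu+\sum_{j=1}^mh_j\,dz_j .
\end{equation}
The coefficients are then unique and smooth, by Lemma~\ref{slope}. In this case
$h|_{\Sigma_t}$ defines a CR function on $\bd\Omega_t$, and we denote by
$\wh h(\cdot,t)$ its extension to $\ov{\Omega_t}$ given by
Theorem~\ref{bochner}. Thus $\wh h$ is a function on $\Lambda_0$ with
$\wh h\circ\Psi=h$.

\begin{lemma}\label{ext}
If $h$ is CR on $S_0$, so are $h_0,\dots,h_m$. The function $\wh h$ is smooth
on $\Lambda_0$, and
$$
\p\wh h/\p t=\wh{h_0},\qquad\p\wh h/\p z_j=\wh{h_j}\quad(1\le j\le m).
$$
\end{lemma}

\begin{proof}
Write $z_0=\nu$ for the moment. From \eqref{dh} we get
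$\sum_{j=0}^mdh_j\wedge dz_j=0$. Multiplying by all $dz_k$ with $k\ne j$ gives
$dh_j\wedge dz_0\wedge\dots\wedge dz_m=0$, so $h_j$ is CR.

Orient $\Sigma_t$ as the boundary of $\Omega_t$, and give $S_0$ the product
orientation. The formula $\wh h(z,t)=\int_{\Sigma_t}h\,\pi^*B_z$ shows that
$\wh h$ is smooth in $W$. For fixed $t$, the holomorphic function
$\p\wh h/\p z_j$ is continuous on $\ov{\Omega_t}$. Its boundary values are
$h_j$, by \eqref{dh} and the independence of $dz_1,\dots,dz_m$ on $\Sigma_t$.
Hence it equals $\wh{h_j}$.

If $\{z\}\times[s,t]\subset W$, the form $\pi^*B_z$ is smooth and closed on
$\{s\le\nu\le t\}$, and $dz_j\wedge\pi^*B_z=0$ for $1\le j\le m$ by bidegree.
The theorems of Stokes and Fubini give
$$
\wh h(z,t)-\wh h(z,s)=\int_{\{s<\nu<t\}}h_0\,d\nu\wedge\pi^*B_z
=\int_s^t\wh{h_0}(z,\tau)\,d\tau .
$$
So $\p\wh h/\p t=\wh{h_0}$ in $W$.

By induction, every derivative of $\wh h$ in $W$ has the form $\wh k$ for some
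CR function $k$ on $S_0$. By the maximum principle it is bounded on each set
$W\cap\{\varepsilon\le t\le1-\varepsilon\}$. Therefore $\wh h|_W$ extends
smoothly to the manifold with boundary $\Lambda_0$. The extension is $\wh h$,
because $\wh h(\cdot,t)$ is continuous on $\ov{\Omega_t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{dw} and Lemma~\ref{ext}, the function $\Phi=\wh w$ is smooth on
$\Lambda_0$, with $\p\Phi/\p t=\wh c$ and $\p\Phi/\p z_j=\wh{\gamma_j}$. Apply
the maximum principle on $\Omega_t$ to the subharmonic functions $-\re\wh c$,
$|\wh c|-K\re\wh c$ and $|\wh{\gamma_j}|$. In view of \eqref{dw}, we obtain on
$\Lambda_0$
\begin{equation}\label{est}
\re\frac{\p\Phi}{\p t}>0,\qquad
\Big|\frac{\p\Phi}{\p t}\Big|\le K\re\frac{\p\Phi}{\p t},\qquad
\Big|\frac{\p\Phi}{\p z_j}\Big|\le K .
\end{equation}
The maximum principle also gives
$|\Phi(\cdot,t)-w(p_1)|\le\max_{\Sigma_t}|w-w(p_1)|$, which tends to $0$ as
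$t\to0$. The same holds for $p_2$ as $t\to1$. Hence $\Phi$ extends continuously
to $\Lambda$, with $\Phi\circ\Psi=w$ on all of $S$.

For $z\in\ov G$, the function $t\mapsto\re\Phi(z,t)$ is strictly increasing on
$[\nu^-(z),\nu^+(z)]$, and its values at the endpoints are $u^-(z)$ and
$u^+(z)$. It follows that
$$
T\colon\Lambda\to\ov\Omega,\qquad T(z,t)=(z,\re\Phi(z,t)),
$$
is a continuous bijection of compact sets, hence a homeomorphism, and that
$T(W)=\Omega$. On $\Lambda_0$ its Jacobian is $\re\p\Phi/\p t>0$. So $T$ is a
diffeomorphism from $\Lambda_0$ onto $\ov\Omega\setminus\{q_1,q_2\}$. Define
$$
f=(\im\Phi)\circ T^{-1}.
$$
This function is continuous on $\ov\Omega$, smooth on
$\ov\Omega\setminus\{q_1,q_2\}$, and equal to $g$ on $\bd\Omega$.

Differentiate the identity $f(z,\re\Phi)=\im\Phi$. If $\xi$ is $\re z_j$ or
$\im z_j$, we find
$$
f_u=\frac{\im(\p\Phi/\p t)}{\re(\p\Phi/\p t)},\qquad
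f_\xi=\im\frac{\p\Phi}{\p\xi}-f_u\re\frac{\p\Phi}{\p\xi}.
$$
By \eqref{est}, $|f_u|\le K$ and $|f_\xi|\le K+K^2$ in $\Omega$. Since $\Omega$
is convex, $f$ is Lipschitz on $\ov\Omega$.

Finally, $(z,t)\mapsto(z,\Phi(z,t))$ is a diffeomorphism from $W$ onto $M_0$,
holomorphic in $z$. Hence $M_0$ is Levi flat, and its leaves are the graphs of
the holomorphic functions $\Phi(\cdot,t)$ over the domains $\Omega_t$,
$0<t<1$. Each $\Omega_t$ has smooth boundary by Corollary~\ref{domains}, and
$\Phi(\cdot,t)$ is smooth on $\ov{\Omega_t}$ by Lemma~\ref{ext}.
\end{proof}

\begin{remark}
The graph of $f$ is the filling constructed in \cite{DTZ10}. Indeed, that
filling consists of $S$ and of complex hypersurfaces bounded by the orbits
$\Sigma_t$ in the sense of currents. An orbit bounds only one compactly
supported holomorphic chain \cite[Theorem~8.1]{HL}, and the graph of
$\Phi(\cdot,t)$ is such a chain.
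\end{remark}

\end{document}
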